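\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hs}{\mathcal H}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fK}{\mathfrak K}
\newcommand{\fh}{\mathfrak h}
\newcommand{\bm}{\mathbf m}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Tr}{\operatorname{Tr}}

\title{Quantum dynamics of infinite particle systems with Coulomb singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct C*-dynamical systems for infinitely many quantum oscillators with singular pair potentials, including attractive and repulsive Coulomb potentials. The sites form an arbitrary countable set and the coupling constants are only required to be summable. The local dynamics converge in operator norm, preserve the resolvent algebra, and obey a Lieb--Robinson bound whose velocity depends neither on the state nor on the energy. Locally normal equilibrium states exist at every temperature. These results follow from a general theorem in which the interaction need not be bounded, provided that its time averages along the free motion are. For potentials $|x|^{-a}$ in two or more dimensions, the theory applies exactly when $a<2$. For classical particles, norm convergence already fails for the Coulomb potential.
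\end{abstract}

\tableofcontents

\section{Introduction}

We are concerned with the motion of infinitely many particles whose mutual potentials blow up on contact. The particles are labelled by a countable set $\Gamma$, and each is bound to its own site by a harmonic force. With displacements $q_k$ and momenta $p_k$ in $d$ dimensions, the formal Hamiltonian is
\begin{align}\label{eq:H}
H=\sum_{k\in\Gamma}\Big(\frac{|p_k|^2}{2m_k}+\frac{\nu_k|q_k|^2}{2}\Big)+\sum_{\{k,l\}\subseteq\Gamma}V_{kl}(q_k-q_l).
\end{align}
The example to keep in mind is $d=3$ and
\begin{align}\label{eq:coulomb}
V_{kl}(x)=\frac{e_{kl}}{|x-x_{kl}|},\qquad \sup_k\sum_l|e_{kl}|<\infty ,
\end{align}
where $x_{kl}$ is the vector joining the two sites and the $e_{kl}=e_{lk}$ have arbitrary signs.

Van Nuland and van de Ven \cite{NV} treated the classical version of \eqref{eq:H} with smooth, bounded, summable potentials. They showed that the local dynamics converge in norm to automorphisms of the commutative resolvent algebra, and extracted a C*-dynamical system. They asked for a quantum analogue under weaker assumptions on the potentials, and singled out Coulomb interactions as a major challenge. We answer both questions within their framework of summable couplings. The Coulomb singularity destroys the classical thermodynamic limit, but it does not destroy the quantum one.

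Norm convergence of quantum lattice dynamics goes back to Robinson \cite{Rob} and to Lieb and Robinson \cite{LR}. It is known for arbitrary on-site Hamiltonians if the interaction between different sites is bounded, and there are related results for harmonic lattices with regular perturbations \cite{NRSS,NSSSZ,ALN}. For the resolvent algebra, see Buchholz and Grundling \cite{BG}, Kanda and Matsui \cite{KM}, and, in the classical case, Koot and van de Ven \cite{KV}. The work closest to ours is that of Buchholz \cite{Buc}, who constructs the dynamics, ground states and high-temperature equilibrium states for nearest-neighbour potentials in $C_0(\R^d)$. He also outlines an approach to singular potentials in his Section~6. Recent results on other unbounded interactions, such as \cite{DLL,LS}, restrict the states by moment conditions. We know of no earlier Lieb--Robinson bound in operator norm for singular pair potentials.

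Our first main result, Theorem \ref{thm:general}, removes the boundedness assumption from the general theory. It requires instead that each interaction term be bounded after averaging over a short stretch of the free motion. This is a local form of Kato's smoothness condition \cite{Kato}. The conclusions are norm convergence and a Lieb--Robinson bound for all bounded local observables.

Our second main result, Theorems \ref{thm:osc} and \ref{thm:cstar}, applies this to \eqref{eq:H}. It covers all singularities $|x|^{-a}$ with $a<\min(2,d)$, and no continuity of the potentials is needed. The resolvent algebra is invariant, and the dynamics is strongly continuous on a fixed subalgebra which does not depend on the Hamiltonian. Corollary \ref{cor:cells} treats atoms confined to overlapping cells, where all pairs of charges interact through one and the same potential.

The restrictions are sharp. For $a>2$, a signal of maximal strength crosses any distance in an arbitrarily short time (Proposition \ref{prop:sharp}). The classical model \eqref{eq:coulomb} need not have a thermodynamic limit in norm (Proposition \ref{prop:classical}).

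Smoothness estimates have long been used for finitely many particles, with constants that depend on their number \cite{IO}. The difficulty is to make them uniform. Robinson's argument balances the roughly $n!$ terms of order $n$ in the Dyson series against the factor $1/n!$ from the time integration, and for singular potentials this factor is lost. We therefore combine all terms which differ only in the order of commuting factors. The resulting classes are the heaps of Cartier--Foata and Viennot \cite{CF,Vie}, and their number grows only exponentially. The main step is to bound the contribution of a whole heap at once. We decompose each time-ordering constraint dyadically, as in the lemma of Christ and Kiselev \cite{CK}, and record the dyadic interval in an auxiliary Hilbert space. Orthogonality in these spaces makes all the dyadic sums converge simultaneously.

Section \ref{sec:prelim} contains the assumptions. Section \ref{sec:finite} proves the smoothing estimates and the expansion in heaps for finite systems. The thermodynamic limit is taken in Section \ref{sec:infinite}, and Section \ref{sec:cont} deals with strong continuity and equilibrium. Section \ref{sec:sharp} gives the counterexamples, and Section \ref{sec:disc} lists what is left open.

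\section{Preliminaries}\label{sec:prelim}

\subsection{The index set and the observables}

Let $\Gamma$ be countable. We write $\Lambda\Subset\Gamma$ for finite subsets, and $\Lambda\nearrow\Gamma$ for the limit along the net of all of them. We fix a pseudo-metric $\varrho$ on $\Gamma$. It serves only to state the Lieb--Robinson bound, and $\varrho=0$ is allowed.

Each site carries a separable Hilbert space $\Hs_k$ and a self-adjoint operator $h_k\ge0$. For $X\Subset\Gamma$ put
$$\Hs_X=\bigotimes_{k\in X}\Hs_k,\qquad H^0_X=\sum_{k\in X}h_k,\qquad \fB_X=B(\Hs_X).$$
The C*-inductive limit of the $\fB_X$ is denoted by $\fB$, and elements of $\bigcup_X\fB_X$ are called local. The operators $H^0_X$ generate the free dynamics $\alpha_0^t$ on $\fB$, which preserves each $\fB_X$. Following \cite{Buc}, we let $\fK\subseteq\fB$ be the C*-algebra spanned by $1$ and the compact operators on all the spaces $\Hs_X$. We set $\hbar=1$.

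\subsection{Local Hamiltonians and their dynamics}

\begin{assumption}\label{as:general}
There are an integer $r\ge2$ and a number $\theta\in(0,1]$ and, for each $X\Subset\Gamma$ with $1\le|X|\le r$, a self-adjoint operator $V_X$ on $\Hs_X$ and a constant $c_X\ge0$, such that:
\begin{itemize}
\item[(i)] $|V_X|$ is infinitesimally form bounded relative to $H_X^0$;
\item[(ii)] for $0<\tau\le1$ and $\psi$ in the form domain of $H^0_X$,
\begin{align}\label{eq:smooth}
\int_0^\tau\big\||V_X|^{1/2}e^{isH_X^0}\psi\big\|^2\,ds\le c_X\tau^\theta\|\psi\|^2;
\end{align}
\item[(iii)] $c:=\sup_{k}\sum_{X\ni k}c_X\,e^{\diam X}<\infty$, the diameter being taken with respect to $\varrho$.
\end{itemize}
\end{assumption}

Bounded interactions satisfy (i) and (ii) with $\theta=1$ and $c_X=\|V_X\|$. Note that \eqref{eq:smooth} holds on every interval of length $\tau$, and persists when $\Hs_X$ is tensored with another Hilbert space.

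\begin{definition}
For $\Lambda\Subset\Gamma$, let $H_\Lambda=H^0_\Lambda+\sum_{X\subseteq\Lambda}V_X$ be the form sum. The local dynamics $\alpha^t_\Lambda$ is the automorphism group of $\fB$ generated by $H_\Lambda$ inside $\Lambda$ and by the $h_k$ outside. We put $\gamma_\Lambda^t=\alpha_0^{-t}\circ\alpha^t_\Lambda$.
\end{definition}

For an interval $J$ of length at most $1$, the map $\psi\mapsto(|V_X|^{1/2}e^{isH_X^0}\psi)_{s\in J}$ extends to a bounded operator $T_J:\Hs_X\to L^2(J,\Hs_X)$. We define the bounded operator
\begin{align}\label{eq:average}
V_X(J)=T_J^*\operatorname{sgn}(V_X)\,T_J .
\end{align}
As a form it equals $\int_JV_X(s)\,ds$, where $V_X(s)=e^{-isH^0_X}V_Xe^{isH^0_X}$.

\subsection{Oscillators and the resolvent algebra}

For the model \eqref{eq:H} we take $\Hs_k=L^2(\R^d)$ and $h_k=|p_k|^2/2m_k+\nu_k|q_k|^2/2$, with $m_k>0$ and $\nu_k\ge0$. The frequencies are $\omega_k=\sqrt{\nu_k/m_k}$, and $V_{\{k,l\}}=V_{kl}(q_k-q_l)$.

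\begin{assumption}\label{as:osc}
The potentials $V_{kl}:\R^d\to\R$ are measurable, $V_{kl}(x)=V_{lk}(-x)$, and:
\begin{itemize}
\item[(i)] the set $\{|V_{kl}|>\lambda\}$ has finite measure for each $\lambda>0$;
\item[(ii)] there are an exponent $\mu$ with $\max(1,d/2)<\mu\le\infty$ and constants $C_{kl}=C_{lk}$ such that $\{|V_{kl}|>\lambda C_{kl}\}$ has measure at most $\lambda^{-\mu}$ for each $\lambda>1$;
\item[(iii)] $\sup_k\sum_lC_{kl}\,e^{\varrho(k,l)}<\infty$;
\item[(iv)] if $\mu<\infty$, the masses and frequencies are bounded above. We then choose units in which $m_k\le1$ and $\omega_k\le1$.
\end{itemize}
\end{assumption}

The case $\mu=\infty$ means $\|V_{kl}\|_\infty\le C_{kl}$, and it contains all Hamiltonians of \cite{NV}. A singularity $|x|^{-a}$ with $a<\min(2,d)$ corresponds to $\mu=d/a$. For \eqref{eq:coulomb} we may take $\mu=3$ and $C_{kl}=2|e_{kl}|$.

Let $S_X$ be the symplectic space of real linear combinations of the components of $p_k$ and $q_k$, $k\in X$. The resolvent algebra $\mathcal R\subseteq\fB$ is generated by the operators $(i\lambda-\xi)^{-1}$ with $\lambda\in\R\setminus\{0\}$ and $\xi\in\bigcup_XS_X$. This realization is faithful \cite[Theorem 4.10]{BG}. Since $\alpha_0^t$ acts linearly on $S_X$, it preserves $\mathcal R$.

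A symplectic subspace $S\subseteq S_X$ determines a factorization $\Hs_X=\Hs(S)\otimes\Hs'$. Let $\mathcal C(S)$ be the algebra of compact operators on the first factor. It is contained in $\mathcal R$ \cite[Theorem 5.4]{BG}, and it is the closure of the set of operators $\int_Sg(\xi)e^{i\xi}d\xi$ with $g\in L^1(S)$. If $S$ is the sum of linear subspaces $S_1,\dots,S_n$, then
\begin{align}\label{eq:weyl}
\prod_{j=1}^n\int_{S_j}g_j(\xi)e^{i\xi}\,d\xi\ \in\ \mathcal C(S)\qquad(g_j\in L^1(S_j)).
\end{align}
This follows from the Weyl relations, because the addition map $S_1\times\dots\times S_n\to S$ sends absolutely continuous measures to absolutely continuous measures.

\section{Finite dynamical systems}\label{sec:finite}

\subsection{Noninteracting time evolution}

We first verify Assumption \ref{as:general} in our examples. For oscillators this is the usual $TT^*$ argument behind the Strichartz estimates.

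\begin{lemma}\label{lem:osc}
Assumption \ref{as:osc} implies Assumption \ref{as:general}, with $r=2$, $\theta=1-d/(2\mu)$ and $c_{\{k,l\}}=C\,C_{kl}$, where $C$ depends only on $d$ and $\mu$. Moreover, for each $\delta>0$ there is a $C_\delta$ such that, as forms,
\begin{align}\label{eq:form}
|V_{\{k,l\}}|\le C_{kl}\big(\delta|p_k|^2+C_\delta\big)\qquad\text{for all }k\ne l.
\end{align}
\end{lemma}

\begin{proof}
We may assume $\mu<\infty$. Fix $\mu'$ with $\max(1,d/2)<\mu'<\mu$. For $\lambda\ge1$, Assumption \ref{as:osc}(ii) gives
\begin{align}\label{eq:split}
|V_{kl}|\le\lambda C_{kl}+W,\qquad W\ge0,\qquad\|W\|_{\mu'}\le C\,C_{kl}\,\lambda^{1-\mu/\mu'}.
\end{align}
The Sobolev inequality in the variable $q_k$, at fixed $q_l$, now yields \eqref{eq:form}.

Let $Q(s)=\alpha_0^{-s}(q_k-q_l)$. Its components satisfy
$$[Q_a(s),Q_b(s')]=i\delta_{ab}\,\sigma(s-s'),\qquad\sigma(u)=\frac{\sin\omega_ku}{m_k\omega_k}+\frac{\sin\omega_lu}{m_l\omega_l},$$
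where $\sin(\omega u)/\omega$ means $u$ if $\omega=0$. By Assumption \ref{as:osc}(iv), $|\sigma(u)|\ge|u|$ for $|u|\le1$. So for $0<|s-s'|\le1$, the operators $Q(s)$ and $Q(s')/\sigma(s-s')$ form a canonical pair. The H\"older and Hausdorff--Young inequalities give $\|f(x)g(-i\nabla)\|\le\|f\|_b\|g\|_b$ for $b\ge2$. With $b=2\mu'$ and bounded $W\ge0$, we get
$$\big\|W^{1/2}(Q(s))\,W^{1/2}(Q(s'))\big\|\le\|W\|_{\mu'}\,|s-s'|^{-d/(2\mu')}.$$
The operator on the left is the kernel of $TT^*$, where $T\psi=(W^{1/2}(Q(s))\psi)_{0\le s\le\tau}$. Since $d<2\mu'$, Schur's test gives
\begin{align}\label{eq:strichartz}
\int_0^\tau\|W^{1/2}(Q(s))\psi\|^2\,ds\le C\|W\|_{\mu'}\,\tau^{1-d/(2\mu')}\|\psi\|^2.
\end{align}
Monotone convergence extends this to unbounded $W$. Combining it with \eqref{eq:split} for $\lambda=\tau^{-d/(2\mu)}$ proves \eqref{eq:smooth}.
\end{proof}

The next lemma adapts \cite[Lemmas 2.1 and 2.2]{Buc} to unequal frequencies and singular potentials.

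\begin{lemma}\label{lem:resolvent}
Under Assumption \ref{as:osc}, we have $V_{\{k,l\}}(J)\in\mathcal R$ and $[V_{\{k,l\}}(J),\fK]\subseteq\fK$ for every interval $J$ of length at most $1$.
\end{lemma}

\begin{proof}
Let $S$ be the span of the components of all $Q(s)$, $s\in\R$. If $\omega_k\ne\omega_l$, then $S=S_{\{k,l\}}$. Otherwise $S$ is spanned by the components of $q_k-q_l$ and $p_k/m_k-p_l/m_l$. In both cases $S$ is symplectic. We claim that $V_{\{k,l\}}(J)\in\mathcal C(S)$.

First let $V_{kl}\in C_c^\infty(\R^d)$. By analyticity, the components of $Q(s_1),\dots,Q(s_4)$ span $S$ for almost all $(s_1,\dots,s_4)$. For such times, the product $\prod_jV_{kl}(Q(s_j))$ is compact on $\Hs(S)$ by \eqref{eq:weyl}. By dominated convergence, its integral $V_{\{k,l\}}(J)^4$ maps weakly null sequences in $\Hs(S)$ to null sequences, and so it is compact. Hence the self-adjoint operator $V_{\{k,l\}}(J)$ is compact on $\Hs(S)$.

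In general, fix a finite $\mu'$ with $\max(1,d/2)<\mu'<\mu$. By Assumption \ref{as:osc}(i) and (ii), $V_{kl}$ is a limit of test functions in $L^{\mu'}+L^\infty$. For a fixed pair, \eqref{eq:strichartz} holds with some constant whatever the masses and frequencies. The averages therefore converge in norm, and the claim follows.

Finally, let $A$ be compact on $\Hs_Z$. If $Z$ misses $\{k,l\}$, then $A$ commutes with $V_{\{k,l\}}(J)$. Otherwise $S_Z+S=S_{Z\cup\{k,l\}}$, and by \eqref{eq:weyl} the commutator is compact on $\Hs_{Z\cup\{k,l\}}$.
\end{proof}

For particles between hard walls, we count lattice points instead of using dispersion.

\begin{lemma}\label{lem:cubes}
Let $h_k$ and $h_l$ be the Dirichlet Laplacians $-\Delta$ on two translates of the cube $[0,\pi]^3$, with position variables $x_k$ and $x_l$. Then $|x_k-x_l|^{-1}$ and $|x_k-y|^{-1}$, $y\in\R^3$, satisfy \eqref{eq:smooth} with $\theta=1/4$ and a universal constant.
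\end{lemma}

\begin{proof}
Odd reflection turns wave functions into $2\pi$-periodic functions, which evolve under the Laplacian of the torus. The periodic function $W$ with Fourier coefficients $(1+|m|^2)^{-1}$ is a periodized Yukawa potential, so $|x|^{-1}\le CW(x)$ on $\R^3$. It suffices to treat $W(x_k-x_l)$ and $W(x_k-y)$ on the torus.

Choose a Schwartz function $\varphi\ge1_{[0,1]}$, and consider $\int\varphi(s/\tau)\alpha_0^{-s}(W)\,ds$ in the basis of plane waves. Starting from momenta $(n,n')$, the matrix element with momentum transfer $m\in\Z^3$ has modulus at most
$$C\tau\,|\hat\varphi(\tau\Delta(m))|\,(1+|m|^2)^{-1}.$$
Here the energy transfer $\Delta(m)$ is the integer $2|m|^2+2m\cdot(n-n')$ in the first case, and $|m|^2+2m\cdot n$ in the second.

Each level set of $\Delta$ lies on a sphere, and any sphere contains at most $CN^{5/3}$ lattice points with $|m|\le N$. This is Jarn\'ik's argument \cite{Jar}. In each of the $O(N)$ horizontal planes, the points are the vertices of a strictly convex polygon of perimeter at most $8N$. Its edges are distinct lattice vectors, so there are at most $CN^{2/3}$ of them.

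Since $\sum_{j\in\Z}\tau|\hat\varphi(\tau j)|\le C$, every row and column sum is bounded by
$$C\sum_{N=1,2,4,\dots}N^{-2}\min\big(\tau N^3,\,N^{5/3}\big)\le C\tau^{1/4}.$$
Schur's test completes the proof.
\end{proof}

\subsection{Heaps of interactions}

For the rest of this section we use only Assumption \ref{as:general}.

A \emph{word} is a finite sequence $(X_1,\dots,X_n)$ of nonempty subsets of $\Gamma$ with at most $r$ elements each. A \emph{heap} is a class of words under exchanges of neighbouring disjoint letters. We include the empty heap. A word is \emph{attached} to $Z\Subset\Gamma$ if every $X_j$ meets $Z\cup X_1\cup\dots\cup X_{j-1}$. This property depends only on the heap, and we write $\mathcal W(Z)$ for the set of heaps attached to $Z$.

The following count is of a type familiar from cluster expansions.

\begin{lemma}\label{lem:count}
Let $u_X\ge0$ satisfy $\sup_k\sum_{X\ni k}u_X\le\eta\le2^{-r}$. Then
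$$\sum_{\fh\in\mathcal W(Z)}\ \prod_{j=1}^nu_{X_j}\le(1+2^r\eta)^{|Z|},$$
where $(X_1,\dots,X_n)$ is any word in $\fh$.
\end{lemma}

\begin{proof}
Let $G_n(Z)$ be the sum restricted to heaps with at most $n$ letters.

Read a word attached to $Z\cup Z'$ from left to right, and mark a letter if it meets $Z$ or an earlier marked letter. The marked letters form a word attached to $Z$. An unmarked letter is disjoint from $Z$ and from all earlier marked letters. Hence the unmarked letters form a word attached to $Z'$, and they can be moved to the front without changing the heap. This shows that $G_n(Z\cup Z')\le G_n(Z)G_n(Z')$.

A nonempty word attached to $\{k\}$ consists of a letter $X\ni k$ followed by a word attached to $X$. Therefore
$$G_n(\{k\})\le1+\sum_{X\ni k}u_X\prod_{l\in X}G_{n-1}(\{l\}).$$
Since $G_0=1$, induction gives $G_n(\{k\})\le1+2^r\eta\le2$ for all $n$.
\end{proof}

We now attach operators to a heap $\fh$. Fix a word $(X_1,\dots,X_n)$ in it. A \emph{link} is a pair $\ell=(j,j')$ with $j<j'$ such that some site belongs to $X_j$ and $X_{j'}$ but to no letter in between. Each index belongs to at most $2r$ links, and there are at most $rn$ links in all.

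Let $0<t\le1$. For $m\ge0$, let $\mathcal D_m$ be the partition of $[0,t)$ into $2^m$ equal half-open intervals. Write $I^-$ and $I^+$ for the left and right halves of an interval $I$. For $s,s'\in[0,t)$ we have
\begin{align}\label{eq:dyadic}
1_{s<s'}=\sum_{m\ge0}\ \sum_{I\in\mathcal D_m}1_{I^-}(s)\,1_{I^+}(s').
\end{align}
Given a level $m_\ell\ge0$ for every link, put $\bm=(m_\ell)$ and
\begin{align}\label{eq:D}
D^t_{\fh,\bm}(A)=i^n\sum_{(I_\ell)}\big[V_{X_n}(J_n),\dots[V_{X_1}(J_1),A]\dots\big].
\end{align}
The sum runs over all choices of $I_\ell\in\mathcal D_{m_\ell}$, and $J_j$ is the possibly empty interval
$$J_j=[0,t)\ \cap\bigcap_{\ell=(j,j')}I_\ell^-\ \cap\bigcap_{\ell=(j',j)}I_\ell^+ .$$
For the empty heap, $D^t_{\fh,\bm}(A)=A$. For $-1\le t<0$ we use the same definition with $|t|$ in place of $t$ and $-V_X(-J)$ in place of $V_X(J)$. The proofs are identical for both signs, so we write them for $t>0$.

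\subsection{The contribution of one heap}

Estimating the terms of \eqref{eq:D} one at a time would lose too much. The next lemma estimates many of them together.

\begin{lemma}\label{lem:orth}
Let $V_X$ be bounded. Let $E(s)$, $s\in[0,t)$, be a step function whose values are contractions on an auxiliary Hilbert space. Suppose that there are mutually orthogonal projections $P_I$, $I\in\mathcal D_m$, with $E(s)=P_IE(s)$ for $s\in I$. Then
$$\Big\|\int_0^tV_X(s)\otimes E(s)\,ds\Big\|\le c_X\,t^\theta\,2^{-m\theta/2}.$$
The same holds if instead $E(s)=E(s)P_I$ for $s\in I$.
\end{lemma}

\begin{proof}
Put $B(s)=|V_X(s)|^{1/2}\otimes1$. By Cauchy--Schwarz and \eqref{eq:smooth}, the matrix element of the integral between vectors $\phi$ and $\psi$ is at most
\begin{align*}
\sum_I\int_I\|B(s)P_I\phi\|\,\|B(s)\psi\|\,ds
&\le\Big(\sum_Ic_X|I|^\theta\|P_I\phi\|^2\Big)^{1/2}\big(c_Xt^\theta\big)^{1/2}\|\psi\|.
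\end{align*}
Now use $|I|=2^{-m}t$ and $\sum_I\|P_I\phi\|^2\le\|\phi\|^2$. The second statement follows by taking adjoints.
\end{proof}

\begin{proposition}\label{prop:heap}
For every heap $\fh$, every local $A$ and $0<|t|\le1$,
\begin{align}\label{eq:heapm}
\|D^t_{\fh,\bm}(A)\|\le\|A\|\prod_{j=1}^n\big(2c_{X_j}|t|^\theta\big)\prod_\ell2^{-\theta m_\ell/(2r)}.
\end{align}
Consequently, with $K=2\,(1-2^{-\theta/(2r)})^{-r}$,
\begin{align}\label{eq:heap}
\sum_\bm\|D^t_{\fh,\bm}(A)\|\le\|A\|\prod_{j=1}^n\big(Kc_{X_j}|t|^\theta\big).
\end{align}
\end{proposition}

\begin{proof}
The truncations $V_X^{(M)}=V_X1_{[-M,M]}(V_X)$ satisfy Assumption \ref{as:general} with the same constants. By \eqref{eq:average}, $V_X^{(M)}(J)\to V_X(J)$ strongly as $M\to\infty$. Since \eqref{eq:D} is a finite sum of finite products, it suffices to treat bounded $V_X$.

Expand the nested commutator into $2^n$ products. Each contains $A$ and the $n$ factors $V_{X_j}(J_j)$ in some order. Fix one such order, and let $\Pi$ be the corresponding product, summed over $(I_\ell)$.

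For each link $\ell$, take an auxiliary Hilbert space with an orthonormal basis consisting of a vector $e_*$ and vectors $e_I$, $I\in\mathcal D_{m_\ell}$. For an endpoint $j$ of $\ell$, define an operator on this space by
$$E_{\ell,j}(s)=\sum_{I\in\mathcal D_{m_\ell}}1_{I^\pm}(s)\times
\begin{cases}
|e_I\rangle\langle e_*|&\text{if $j$ stands to the right of the other endpoint,}\\
|e_*\rangle\langle e_I|&\text{if $j$ stands to the left of it.}
\end{cases}$$
Left and right refer to the chosen order of the factors. The sign is $-$ if $j$ is the smaller index in $\ell$, and $+$ if it is the larger. On the tensor product of all auxiliary spaces put $E_j(s)=\prod_{\ell\ni j}E_{\ell,j}(s)$, which is a contraction, and set
$$\widehat V_j=\int_0^tV_{X_j}(s)\otimes E_j(s)\,ds.$$

Multiply the $\widehat V_j$ and $A\otimes1$ in the chosen order, and take the expectation in the vector $\bigotimes_\ell e_*$. Exactly two factors act on the space of a link $\ell=(j,j')$, and they produce the scalar $\sum_{I\in\mathcal D_{m_\ell}}1_{I^-}(s_j)1_{I^+}(s_{j'})$. The result is therefore $\Pi$, and
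$$\|\Pi\|\le\|A\|\prod_{j=1}^n\|\widehat V_j\|.$$

To bound $\widehat V_j$, choose a link $\ell\ni j$ of maximal level. Lemma \ref{lem:orth} applies with $m=m_\ell$ and with $P_I=|e_I\rangle\langle e_I|$ on the space of $\ell$. If $j$ has no link, it applies with $m=0$. As $j$ belongs to at most $2r$ links,
$$\|\widehat V_j\|\le c_{X_j}t^\theta\prod_{\ell\ni j}2^{-\theta m_\ell/(4r)}.$$
Each link has two endpoints, so \eqref{eq:heapm} follows. Summing a geometric series for each of the at most $rn$ links gives \eqref{eq:heap}.
\end{proof}

\subsection{Time evolution for singular interactions}

We fix the time
\begin{align}\label{eq:t0}
t_0=\min\big\{1,\ (2^rrKc)^{-1/\theta}\big\}.
\end{align}

\begin{proposition}\label{prop:expansion}
Let $\Lambda,Z\Subset\Gamma$, $A\in\fB_Z$ and $0<|t|\le t_0$. Then
\begin{align}\label{eq:expansion}
\gamma^t_\Lambda(A)=\sum_{\fh}\sum_\bm D^t_{\fh,\bm}(A),
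\end{align}
where $\fh$ runs over the heaps in $\mathcal W(Z)$ whose letters are contained in $\Lambda$. The series converges absolutely in norm, even when it is extended to all of $\mathcal W(Z)$.
\end{proposition}

\begin{proof}
Absolute convergence follows from \eqref{eq:heap} and Lemma \ref{lem:count}.

Suppose first that the $V_X$ are bounded. The Dyson series then reads
$$\gamma_\Lambda^t(A)=\sum_{n\ge0}i^n\sum_{X_1,\dots,X_n\subseteq\Lambda}\ \int_{0<s_1<\dots<s_n<t}\big[V_{X_n}(s_n),\dots[V_{X_1}(s_1),A]\dots\big]\,ds,$$
with strong integrals. Only words attached to $Z$ contribute.

Fix a heap and its chosen word. The words in the heap are in bijection with the orderings of $\{1,\dots,n\}$ that keep intersecting letters in their original order. These are exactly the orderings that respect all links. Commutators with operators on disjoint sets commute, so all these words have the same integrand after the variables are renamed. Up to null sets, their domains of integration partition the set
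$$\{s\in[0,t)^n:\ s_j<s_{j'}\text{ for every link }(j,j')\}.$$
Insert \eqref{eq:dyadic} for each link. This set becomes a disjoint union of boxes $J_1\times\dots\times J_n$, and integration over them gives \eqref{eq:expansion}.

In general, apply this to the truncations $V^{(M)}_X$. Put $R=(H_\Lambda^0+b)^{-1/2}$, with $b$ so large that $\sum_{X\subseteq\Lambda}\||V_X|^{1/2}R\|^2\le1/2$. Then
$$(H^{(M)}_\Lambda+b)^{-1}=R\Big(1+\sum_{X\subseteq\Lambda}RV_X^{(M)}R\Big)^{-1}R$$
converges strongly to $(H_\Lambda+b)^{-1}$. Hence the left side of \eqref{eq:expansion} converges strongly. Each term on the right also converges strongly, and \eqref{eq:heapm} is a summable majorant which does not depend on $M$.
\end{proof}

\section{Infinite dynamical systems}\label{sec:infinite}

\begin{theorem}\label{thm:general}
Let $\Gamma$ be a countable set and let Assumption \ref{as:general} hold. Define $t_0$ by \eqref{eq:t0}, and put $v=(\log8)/t_0$.
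\begin{itemize}
\item[(a)] For every $A\in\fB$, the limit
$$\alpha^t(A)=\lim_{\Lambda\nearrow\Gamma}\alpha_\Lambda^t(A)$$
exists in norm, uniformly for $t$ in compact sets. It defines a one-parameter group of *-automorphisms of $\fB$.
\item[(b)] For all $A\in\fB_Z$, $B\in\fB_Y$ and $t\in\R$,
\begin{align}\label{eq:LR}
\|[\alpha^t(A),B]\|\le64\,|Y|\,\|A\|\,\|B\|\;e^{v|t|-\varrho(Y,Z)}.
\end{align}
\item[(c)] For all $A\in\fB_Z$ and $|t|\le t_0$,
\begin{align}\label{eq:short}
\|\alpha^t(A)-\alpha_0^t(A)\|\le\big((1+2^rKc|t|^\theta)^{|Z|}-1\big)\|A\|.
\end{align}
\item[(d)] Let $\mathfrak A\subseteq\fB$ be a C*-subalgebra whose local elements are dense in it. If $\mathfrak A$ is invariant under $\alpha_0$ and under all derivations $[V_X(J),\,\cdot\,]$, then $\alpha^t(\mathfrak A)=\mathfrak A$ for all $t$.
\end{itemize}
Statements (b)--(d) also hold for each $\alpha_\Lambda$.
\end{theorem}

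\begin{proof}
\emph{Convergence.} The terms of \eqref{eq:expansion} do not depend on $\Lambda$, and each of them is present once $\Lambda$ is large enough. They are dominated by the right side of \eqref{eq:heap} at $t=t_0$. Thus $\alpha_\Lambda^t(A)=\alpha_0^t(\gamma_\Lambda^t(A))$ converges uniformly for $|t|\le t_0$ when $A$ is local. Since the maps are isometric, the same holds for all $A\in\fB$.

A composition of pointwise convergent nets of isometries converges pointwise. Writing $t=nt_0+s$ with $n\in\Z$ and $|s|\le t_0$, we obtain convergence on every compact time interval. The homomorphism property and the group law pass to the limit. This proves (a).

\emph{Short times and invariance.} For (c), remove the empty heap from \eqref{eq:expansion} and apply Lemma \ref{lem:count} with $\eta=Kc|t|^\theta$. For (d), note that by \eqref{eq:D} each $D^t_{\fh,\bm}$ maps local elements of $\mathfrak A$ into $\mathfrak A$. Hence $\alpha^t(\mathfrak A)\subseteq\mathfrak A$ for $|t|\le t_0$, and the group law gives equality for all $t$.

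\emph{Propagation.} The bound in Lemma \ref{lem:count} is exponential in $|Z|$, so it cannot be iterated directly. We reduce to single sites instead. For local $A$ let
$$\delta_k(A)=\sup\{\|[A,B]\|:\ B\in\fB_{\{k\}},\ \|B\|\le1\}.$$
Fix a normal state on each $\fB_{\{k\}}$, and let $\mathbb E_k$ be the map which evaluates the factor $k$ in this state. Nachtergaele, Scholz and Werner \cite{NSW} proved that $\|A-\mathbb E_kA\|\le2\delta_k(A)$. The $\mathbb E_k$ are commuting contractions, and $\prod_{k\in Y}\mathbb E_kA$ commutes with $\fB_Y$. Telescoping gives
\begin{align}\label{eq:sites}
\|[A,B]\|\le4\|B\|\sum_{k\in Y}\delta_k(A)\qquad(B\in\fB_Y).
\end{align}

Let $|t|\le t_0$ and $B\in\fB_{\{k\}}$. We have $\|[\alpha^t_\Lambda(A),B]\|=\|[A,\alpha_\Lambda^{-t}(B)]\|$. Expand $\alpha_\Lambda^{-t}(B)$ by Proposition \ref{prop:expansion}. The term of a heap $\fh\in\mathcal W(\{k\})$ is localized in $Y_\fh=\{k\}\cup X_1\cup\dots\cup X_n$. So \eqref{eq:sites} and \eqref{eq:heap} give
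$$\delta_k(\alpha_\Lambda^t(A))\le\sum_lM_{kl}\,\delta_l(A),\qquad
M_{kl}=4\sum_{\substack{\fh\in\mathcal W(\{k\})\\ l\in Y_\fh}}\ \prod_{j=1}^n\big(Kc_{X_j}t_0^\theta\big).$$
Now $|Y_\fh|\le1+(r-1)n\le r^n$, and $\varrho(k,l)\le\sum_j\diam X_j$ for $l\in Y_\fh$. By the choice of $t_0$, Lemma \ref{lem:count} applies with $u_X=rKc_Xt_0^\theta e^{\diam X}$. It yields
$$\sup_k\sum_lM_{kl}\,e^{\varrho(k,l)}\le8.$$

For arbitrary $t$ we iterate $N=\lceil|t|/t_0\rceil$ times. If $A\in\fB_Z$, then $\delta_l(A)\le2\|A\|1_Z(l)$, and the triangle inequality for $\varrho$ gives
$$\delta_k(\alpha_\Lambda^t(A))\le2\|A\|\sum_{l\in Z}(M^N)_{kl}\le2\|A\|\,8^Ne^{-\varrho(k,Z)}.$$
Since $8^N\le8e^{v|t|}$, one more use of \eqref{eq:sites} proves \eqref{eq:LR} for $\alpha_\Lambda$. By (a) it holds for $\alpha$.
\end{proof}

\begin{theorem}\label{thm:osc}
Let the Hamiltonian \eqref{eq:H} satisfy Assumption \ref{as:osc}, as it does for the Coulomb potentials \eqref{eq:coulomb} with $\varrho=0$. Then the conclusions of Theorem \ref{thm:general} hold, and for all $t\in\R$,
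$$\alpha^t(\mathcal R)=\mathcal R,\qquad\alpha^t(\fK)=\fK.$$
\end{theorem}

\begin{proof}
Theorem \ref{thm:general} applies by Lemma \ref{lem:osc}. Lemma \ref{lem:resolvent} shows that $\mathcal R$ and $\fK$ satisfy the hypothesis of (d).
\end{proof}

\begin{remark}\label{rem:rydberg}
For \eqref{eq:coulomb} we have $\theta=1/2$. Suppose that $\bar e=\sup_k\sum_l|e_{kl}|e^{\varrho(k,l)}$ is finite, and let $\bar m$ and $\bar\omega$ be upper bounds for the masses and frequencies. Restoring the units in \eqref{eq:t0} gives
$$v\le C\big(\bar\omega+\bar m\,\bar e^{\,2}/\hbar^3\big)$$
with a universal $C$. The second term is a Rydberg frequency, and it diverges as $\hbar\to0$. For bounded couplings of finite range on a lattice, we may take $\varrho$ to be the lattice distance, and \eqref{eq:LR} is then a linear light cone.
\end{remark}

If the particles are confined by walls, summability can come from the geometry alone. Let $\Gamma\subseteq\R^3$ be a set of nuclei whose mutual distances are bounded below. Confine electron $k$ to the cube $k+[-\pi/2,\pi/2]^3$, with $h_k$ the Dirichlet Laplacian. The cubes may overlap, so that electrons can collide. For $U(x)=g\,e^{-\kappa|x|}/|x|$ with $g\in\R$ and $\kappa\ge0$, put
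\begin{align*}
V_{\{k\}}&=-U(x_k-k),\\
V_{\{k,l\}}&=U(x_k-x_l)-U(x_k-l)-U(k-x_l)+U(k-l).
\end{align*}

\begin{corollary}\label{cor:cells}
Theorem \ref{thm:general} applies to this system in each of the following cases:
\begin{itemize}
\item[(i)] $\kappa>0$, with $\varrho(k,l)=\kappa|k-l|/2$;
\item[(ii)] $\kappa=0$ and $\Gamma$ lies within a bounded distance of a plane, with $\varrho(k,l)=\frac12\log(1+|k-l|)$.
\end{itemize}
\end{corollary}

\begin{proof}
Form boundedness follows from Hardy's inequality. Lemma \ref{lem:cubes} gives \eqref{eq:smooth} with $\theta=1/4$ and uniformly bounded $c_X$. For $|k-l|\ge20$ we may instead take $c_{\{k,l\}}=\|V_{\{k,l\}}\|$. This is $O(e^{-\kappa|k-l|})$ in case (i). In case (ii) it is a mixed second difference of $U$, hence $O(|k-l|^{-3})$. Assumption \ref{as:general}(iii) follows in both cases.
\end{proof}

\section{Strong continuity and equilibrium states}\label{sec:cont}

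\begin{theorem}\label{thm:cstar}
Under Assumption \ref{as:osc}, $(\fK,\alpha)$ is a C*-dynamical system. If all $\nu_k>0$, then it has a KMS state at every inverse temperature $\beta\in(0,\infty)$, and a ground state, which are locally normal. In particular these states extend to regular states on $\mathcal R$.
\end{theorem}

\begin{proof}
The algebra $\fK$ is invariant by Theorem \ref{thm:osc}. If $A$ is compact on $\Hs_Z$, then $t\mapsto\alpha_0^t(A)$ is norm continuous. By \eqref{eq:short}, $\|\alpha^t(A)-A\|\to0$ as $t\to0$. This proves strong continuity, for $\alpha$ and likewise for each $\alpha_\Lambda$.

Let $\phi_{\Lambda,\beta}$ be the product of the Gibbs state of $H_\Lambda$ with the Gibbs states of the $h_k$, $k\notin\Lambda$. It is a KMS state for $\alpha_\Lambda$. Fix $k\in\Lambda$. By \eqref{eq:form} and summability, there is a constant $b_k$, independent of $\Lambda$, with $\sum_{l\in\Lambda\setminus\{k\}}|V_{\{k,l\}}|\le h_k/4+b_k$. Hence
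$$H_\Lambda-\tfrac14h_k\ge H_{\Lambda\setminus\{k\}}+\tfrac12h_k-b_k,\qquad H_\Lambda\le H_{\Lambda\setminus\{k\}}+\tfrac54h_k+b_k.$$
The Peierls--Bogoliubov inequality and the min--max principle give
$$\tfrac14\,\phi_{\Lambda,\beta}(h_k)\le\frac1\beta\log\frac{\Tr e^{-\beta(H_\Lambda-h_k/4)}}{\Tr e^{-\beta H_\Lambda}}\le2b_k+\frac1\beta\log\frac{\Tr e^{-\beta h_k/2}}{\Tr e^{-5\beta h_k/4}}.$$
The right side does not depend on $\Lambda$, and it stays bounded as $\beta\to\infty$.

Take an exhausting sequence $\Lambda_n$, and either $\beta_n=\beta$ or $\beta_n\to\infty$. Since $H_Z^0$ has compact resolvent, the density matrices of $\phi_{\Lambda_n,\beta_n}$ on $\Hs_Z$ lie in a set which is compact in trace norm. Along a diagonal subsequence they converge for every $Z$, and the limits define a locally normal state on $\fB$.

If strongly continuous automorphism groups converge pointwise in norm, then weak* limits of their $\beta_n$-KMS states are KMS states of the limit group at $\lim\beta_n$, or ground states if $\beta_n\to\infty$ \cite[Proposition 5.3.25]{BR}. This applies on $\fK$ by Theorem \ref{thm:general}(a).
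\end{proof}

\begin{remark}
Under Assumption \ref{as:general} alone, $\fK$ need not be invariant, but its elements still have norm continuous orbits. As in \cite{BG,NV}, the algebra generated by all $\alpha^t(\fK)$ then carries a C*-dynamical system. This covers Corollary \ref{cor:cells}.
\end{remark}

\section{Sharpness}\label{sec:sharp}

Both counterexamples live on the chain $\Gamma=\{0,1,2,\dots\}$, with $m_k=\nu_k=1$ and nearest-neighbour interactions. We write $\Lambda_n=\{0,\dots,n\}$ and fix a unit vector $e\in\R^d$.

\subsection{Classical particles}

Let neighbours interact through the Coulomb potential $|e+q_{k+1}-q_k|^{-1}$. By conservation of energy, the classical flow $\Phi_n^t$ of $\Lambda_n$ is complete on the collision-free part of phase space. The function $f=(1+(e\cdot q_0)^2)^{-1}$ belongs to the commutative resolvent algebra of \cite{NV}.

\begin{proposition}\label{prop:classical}
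For all $n\ge1$ and $t\notin\pi\Z$,
$$\|f\circ\Phi^t_{n+1}-f\circ\Phi_n^t\|_\infty\ge\tfrac1{10},$$
also in the essential supremum norm.
\end{proposition}

\begin{proof}
Let all initial displacements and momenta vanish, except $p_{n+1}=-ue$ with $u\sin t>0$. The motion is parallel to $e$, so we treat the $q_k$ as scalars. Since the particles cannot collide, the positions $k+q_k$ remain ordered.

The system $\Lambda_n$ has energy $n$. As $(1+x)^{-1}\ge1-x$ for $x>-1$, it satisfies $\frac12(q_0^2+q_n^2)\le q_n-q_0$ at all times. Thus $|q_0|\le3$ and $f\ge1/10$.

In the system $\Lambda_{n+1}$ the pair forces cancel in the sum, so $\sum_kq_k(t)=-u\sin t$. The ordering gives
$$(n+2)\,q_0(t)\le\sum_{k=0}^{n+1}k-u\sin t.$$
Hence $f\to0$ as $|u|\to\infty$. Both flows are continuous on an open set, so the supremum equals the essential supremum.
\end{proof}

The obstruction therefore cannot be removed by enlarging the algebra, or by discarding a null set of initial conditions.

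\subsection{Stronger singularities}

Now let quantum neighbours interact through $|q_k-q_{k+1}|^{-a}$. We define $H_\Lambda$ as the Friedrichs extension from test functions supported away from the singularities. Put
$$F_n(t)=\sup\big\{\|[\alpha^t_{\Lambda_n}(A),B]\|:\ A\in\fB_{\{0\}},\ B\in\fB_{\{n\}},\ \|A\|,\|B\|\le1\big\}.$$

\begin{proposition}\label{prop:sharp}
If $a>2$, then $\lim_{t\downarrow0}F_n(t)=2$ for every $n\ge1$. In particular, no bound of the form \eqref{eq:LR} with $\varrho(0,n)\to\infty$ holds uniformly in the volume. If $a=2$, then $\liminf_{t\downarrow0}F_1(t)>0$, so no bound of the form \eqref{eq:short} holds.
\end{proposition}

\begin{proof}
Dilations act site by site and do not change $F_n$. Substitute $q=\epsilon y$ and $t=\epsilon^{(a+2)/2}s$, and put $h=\epsilon^{(a-2)/2}$. Then $e^{-itH_{\Lambda_n}}$ becomes $e^{-isH_\epsilon/h}$, where
$$H_\epsilon=-\tfrac12h^2\Delta+U(y)+\tfrac12\epsilon^{a+2}|y|^2,\qquad U(y)=\sum_{k<n}|y_k-y_{k+1}|^{-a}.$$

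Let $a>2$, so that $h\to0$ as $\epsilon\to0$. Consider two classical trajectories in the potential $U$, both starting from $y_k=ke$. In the first all momenta vanish initially, and in the second only particle $n$ moves, with momentum $e$. Integrating the equations of motion successively for $k=n,n-1,\dots,0$ shows that the two positions of particle $0$ differ by
$$\frac{(a(a+1))^n}{(2n+1)!}\,s^{2n+1}e+o(s^{2n+1}).$$
Fix a small $s>0$ at which they are different.

We follow each trajectory by a Gaussian wave packet of width $h^{1/2}$, as in \cite{Hepp}. The packet solves the Schr\"odinger equation with $U$ replaced by its second-order Taylor polynomial along the trajectory. Multiply it by a cutoff of small fixed radius around the trajectory, so that it lies in the domain of $H_\epsilon$. It then solves $ih\partial_s\psi=H_\epsilon\psi$ up to an error $O(h^{3/2}+\epsilon^{a+2})=o(h)$ in $L^2$. By Duhamel's formula it differs from the exact solution by $o(1)$.

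Up to a phase, the two initial packets are $\psi$ and $B\psi$, with the unitary $B=e^{ie\cdot y_n/h}$. Let $A$ be a function of $y_0$, bounded by $1$, which equals $1$ and $-1$ near the two final positions respectively. The expectation of $\alpha_{\Lambda_n}^t(A)-B^*\alpha_{\Lambda_n}^t(A)B$ in $\psi$ tends to $2$. This proves the first claim.

Let $a=2$ and $n=1$. Then $h=1$, and $H_\epsilon$ converges in the strong resolvent sense to $H_*=-\frac12\Delta+U$. By lower semicontinuity of the norm, it suffices to find $A$, $B$ and $s>0$ with $[e^{isH_*}Ae^{-isH_*},B]\ne0$. Let $A$ and $B$ be small translations of $y_0$ and $y_1$ along $e$. Between test functions supported away from the singularity, the derivative of this commutator at $s=0$ is $i[[U,A],B]$. This is a mixed second difference of $U$ times $iAB$, and it is not zero.
\end{proof}

\section{Discussion}\label{sec:disc}

For summable couplings, the Coulomb problem of \cite{NV} has opposite answers in classical and quantum mechanics. A fast classical particle can be aimed at a singularity and pass on all of its momentum. A quantum particle obeys \eqref{eq:strichartz} at every energy, and Theorem \ref{thm:general} turns this two-body fact into a finite propagation speed for the infinite system. For repulsive potentials $|x|^{-a}$ with $d\ge2$, the conclusions of that theorem hold in full if and only if $a<2$.

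Several cases are not covered. We keep the summability assumption of \cite{NV}, so the bare Coulomb interaction between all pairs is included only for the sheets and wires of Corollary \ref{cor:cells}, and not for a three-dimensional bulk. The particles are distinguishable, each being bound to its own site. At the critical exponent $a=2$, we do not know whether a thermodynamic limit exists at weak coupling. Finally, harmonic springs between different sites do not satisfy \eqref{eq:smooth}, and combining them with singular potentials would require a further idea.

\end{document}
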